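\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\A}{\mathbb A}
\newcommand{\OO}{\mathcal O}
\newcommand{\cE}{\mathcal E}
\newcommand{\cB}{\mathcal B}
\newcommand{\cN}{\mathcal N}
\newcommand{\cW}{\mathcal W}
\newcommand{\cX}{\mathcal X}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fm}{\mathfrak m}
\newcommand{\an}{\mathrm{an}}
\newcommand{\eps}{\varepsilon}
\newcommand{\step}[1]{\medskip\noindent\textbf{\textit{#1}}\par\nopagebreak}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\val}{val}
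\DeclareMathOperator{\ld}{ld}
\DeclareMathOperator{\Det}{Det}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\NE}{\overline{NE}}

\begin{document}

\title[Affine lines in log canonical strata]{Affine lines in log canonical strata and Mori hyperbolicity in every characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\textsl{Let $(X,\Delta)$ be a projective log canonical pair over an algebraically closed field of any characteristic, stratified by finitely many lc centers. We show that a general point of any $(K_X+\Delta)$-negative curve lies on an affine line contained in the same open stratum. Hence $K_X+\Delta$ is nef when no open stratum contains an affine line, and this criterion holds one stratum at a time. We also show that the Miyaoka--Mori bound with constant $\dim X+1$ fails for these lines.}
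\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

By Mori's theorem, a smooth projective variety without rational curves has nef canonical divisor. For a pair $(X,\Delta)$ the part of rational curves is played by \emph{affine lines}, by which we mean images of non-constant morphisms from $\A^1$. Svaldi \cite[Thm.~1.1]{Sva} proved that a complex log canonical pair has nef $K_X+\Delta$ if it is \emph{Mori hyperbolic}, that is, if none of the open strata cut out by its lc centers contains an affine line.

His proof uses vanishing theorems, the Minimal Model Program and the canonical bundle formula, so it is confined to characteristic zero. It also needs all the strata at once: the line is found in a minimal stratum on which $K_X+\Delta$ is not nef, and it may be far from a given negative curve. We remove both restrictions.

Let $\cW$ be a finite set of lc centers. Its \emph{open strata} are the sets
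\[
W^\circ=W\setminus\bigcup_{W'\in\cW,\ W'\subsetneq W}W',\qquad W\in\cW\cup\{X\}.
\]
If the pair has a log resolution, we may let $\cW$ be the set of all lc centers, which gives the stratification of \cite{Sva}.

\begin{theorem}\label{nef.thm}
Let $(X,\Delta)$ be a projective log canonical pair over an algebraically closed field of any characteristic, and let $\cW$ be a finite set of lc centers.
\begin{enumerate}
\item If an open stratum $W^\circ$ contains no affine line, then $(K_X+\Delta)\cdot C\geq0$ for every curve $C\subset W$ that meets $W^\circ$.
\item If no open stratum contains an affine line, then $K_X+\Delta$ is nef.
\end{enumerate}
\end{theorem}

This follows from a statement about a single curve, in which the singularities away from its generic point are arbitrary.

\begin{theorem}\label{main.thm}
Let $(X,\Delta)$ be a projective log pair over an algebraically closed field of any characteristic. Let $C\subset X$ be a curve with $(K_X+\Delta)\cdot C<0$, and assume that the pair is log canonical in a neighborhood of the generic point of $C$. Let $W$ be $X$ or an lc center containing $C$. Let $Z$ be a finite union of non-klt centers, none of which contains $C$.

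Then for all but finitely many $x\in C$ there is a non-constant morphism
\[
\A^1\longrightarrow W\setminus Z,\qquad 0\longmapsto x.
\]
The closure $R_x$ of its image satisfies $[C]-\eps[R_x]\in\NE(X)$ for some $\eps>0$.
\end{theorem}

Mori hyperbolicity was introduced by Lu and Zhang \cite{LZ}, who treated complex dlt pairs under a factoriality assumption. McQuillan and Pacienza \cite{MP} treated simple normal crossing pairs, also on smooth tame stacks, in any characteristic. Over $\mathbb C$, Fujino \cite{Fuj} extended Svaldi's theorem to quasi-log schemes, and \cite{Fuj,FH} bound the lengths of extremal affine lines. These results again locate the line in a minimal stratum. Recently Chen and Tseng \cite{CT} proved the log bend-and-break conjecture of Keel and M\textsuperscript{c}Kernan \cite{KM}. This is Theorem~\ref{main.thm} for a smooth complex variety with a reduced simple normal crossing boundary. To our knowledge, Theorem~\ref{nef.thm}(1) and Theorem~\ref{main.thm} are new for general log canonical pairs even over $\mathbb C$, and Theorem~\ref{nef.thm}(2) is new in positive characteristic.

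The last assertion of Theorem~\ref{main.thm} refines the Cone Theorem of \cite[Thm.~1.2]{Sva}: an extremal ray is spanned by an affine line in every stratum where it occurs.

\begin{corollary}\label{cone.cor}
In the setting of Theorem~\ref{nef.thm}, let $C\subset W$ be a curve that meets $W^\circ$ and spans a $(K_X+\Delta)$-negative extremal ray of $\NE(X)$. Then a general point of $C$ lies on an affine line in $W^\circ$ whose closure spans the same ray.
\end{corollary}

Two natural strengthenings of Theorem~\ref{main.thm} are false. One cannot reach every point of $C\setminus Z$. Nor can one impose on $R_x$ the optimal degree bound that Jovinelly, Lehmann and Riedl \cite{JLR} proved for rational curves. We prove no degree bound for $R_x$, so we do not recover the length estimates of \cite{Fuj,FH}. We do not assume resolution of singularities in positive characteristic. Without it we do not prove that there are only finitely many lc centers, which is why $\cW$ appears in the statement.

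\subsection*{Sketch of the proof}
We start from the method of Dong, Gao, Guo, Sun, Wu and Xie \cite{DGX}, also used in \cite{CT}. If $X$ is smooth and $K_X\cdot C<0$, an intersection number gives jets of order $\ell$ along $C$ whose slope is at least a constant times $(\log\ell)/\ell$. On the affine cone over $X$ such jets are polynomial, so they define rational curves. We take from these papers the harmonic sum behind the logarithm and the passage from jets to polynomials.

That computation is not available when $C$ lies in the singular locus. We replace it by an iteration on ideals along $C$. If there are no jets of large slope, a determinant of jet differentials turns any ideal into one of larger slope and almost the same singularities. Log canonicity controls the singularities, and repeating the operation gives a contradiction. The determinant loses no vanishing along a non-klt place. This allows us to force the jets into $W$, and away from $Z$, at an arbitrarily small cost in degree.

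Sections~\ref{sing.sect} and~\ref{env.sect} contain the local results. The jets are constructed in Section~\ref{jet.sect}, and Theorem~\ref{main.thm} is proved in Section~\ref{proof.sect}. Section~\ref{mh.sect} contains the consequences and the two counterexamples.

\subsection*{Notation and Conventions}
The ground field $k$ is algebraically closed. A \emph{log pair} consists of a normal projective variety $X$, of dimension $d$, and an effective $\mathbb R$-divisor $\Delta$ with $K_X+\Delta$ $\mathbb R$-Cartier. We write $a(E)$ for the log discrepancy of a prime divisor $E$ over $X$. If $a(E)\leq0$, then $E$ is a \emph{non-klt place} and its center is a \emph{non-klt center}. It is an \emph{lc center} if moreover the pair is log canonical near its generic point. Valuations are real-valued and trivial on $k$, semivaluations may take the value $\infty$, and $|\cdot|_\nu=e^{-\nu}$.

\section{Pairs and their singularities}\label{sing.sect}

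\subsection{Orders of vanishing}
We use the Izumi--Rees theorem \cite{Ree}: two divisorial valuations centered at the same point of a normal variety are bounded by constant multiples of each other on the local ring.

\begin{lemma}\label{izumi.lem}
Let $E$ be a divisor over a normal affine variety $\Spec A$, and let $I\subset A$ be the ideal of its center. There is $c_0>0$ such that $w(h)\geq c_0\ord_E(h)\,w(I)$ for all $h\in A$ and all semivaluations $w\geq0$ on $A$.
\end{lemma}

\begin{proof}
The finitely many Rees valuations of $I$ determine the integral closures of its powers, so it suffices to treat one of them, say $w$. Its center is a point $z\in V(I)$. Take a smooth alteration $Y\to\Spec A$ \cite{dJ} and extend $\ord_E$ to $k(Y)$. Its center $\xi$ on $Y$ specializes to a point $y$ over $z$. On $A$ we have
\[
\ord_E\leq c_1\ord_\xi\leq c_1\ord_y\leq c_2w
\]
for some constants $c_1,c_2$, by Izumi--Rees at $\xi$, semicontinuity of the order on $Y$, and Izumi--Rees at $z$.
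\end{proof}

\subsection{Logarithmic forms}
Fix a rational $d$-form $\omega$ with divisor $K_X$. Write $K_X+\Delta=\sum\theta_iD_i$, with $\theta_i\in\mathbb R$ and $D_i$ effective Cartier divisors. Let $V=\Spec A\subset X$ be an open set on which the pair is log canonical and $D_i=\operatorname{div}(u_i)$. A \emph{chart} is a separating transcendence basis $z=(z_1,\dots,z_d)$ of $k(X)$. For a valuation $\nu$ put
\[
\eta_z=\frac{dz_1}{z_1}\wedge\dots\wedge\frac{dz_d}{z_d},\qquad
\ld_z(\nu)=\nu(\omega/\eta_z)-\sum\theta_i\nu(u_i).
\]
The supremum over $z$ is essentially Temkin's K\"ahler seminorm \cite{Tem}. In characteristic $p$ we compare it with a Frobenius invariant in the spirit of Canton \cite{Can}, and we use MacLane's key polynomials \cite{Mac}.

\begin{lemma}\label{ld.lem}
Every valuation $\nu$ of $k(X)$ that is non-negative on $A$ satisfies $\sup_z\ld_z(\nu)\geq0$.
\end{lemma}

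\begin{proof}
In characteristic zero, take a resolution of $V$ on which the divisors of $\omega$ and of the $u_i$ have simple normal crossing support. At the center of $\nu$, complete local equations of the components by units to \'etale coordinates $z$. Then $\ld_z(\nu)$ is a non-negative combination of log discrepancies.

Let $\operatorname{char}k=p>0$. Write $s(\nu)\leq d$ for the sum of the rational rank and the residual transcendence degree. If $s(\nu)=d$, then by \cite[Thm.~1.1]{KK} $\nu$ is monomial in regular parameters at a smooth point of a model over $V$. Complete these by units to \'etale coordinates $z$. The function $\ld_z$ is continuous in the weights, and for rational weights it is a positive multiple of a log discrepancy. So $\ld_z(\nu)\geq0$. We use descending induction on $s(\nu)$, after three observations.

For an additive map $\lambda$ on a valued field put $\|\lambda\|=\sup|\lambda(h)|/|h|$. If $\lambda\colon L\to L'$ is linear over a subfield $L'$, and $\lambda'$ is defined on $L'$, then rescaling $h$ by elements of $L'$ shows that
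\begin{equation}\label{mult.eq}
\|\lambda'\circ\lambda\|=\|\lambda'\|\,\|\lambda\|\qquad(\lambda,\lambda'\neq0).
\end{equation}
Let $\mathcal C$ be the Cartier operator on $d$-forms. Put $\Phi_\omega(h)=(\mathcal C(h\omega)/\omega)^p$ and $\alpha(\nu,\omega)=\frac1{p-1}\log\|\Phi_\omega\|_\nu$. Then $\alpha(\nu,u\omega)=\alpha(\nu,\omega)+\nu(u)$. In a chart $z$, with partial derivatives $\partial_i$,
\[
\Phi_{dz}=\prod_i(-\partial_i^{p-1}),\qquad \Phi_{\eta_z}=\prod_i\bigl(1-(z_i\partial_i)^{p-1}\bigr).
\]

\smallskip
(a) \emph{We have $\alpha(\nu,\omega)=\sup_z\nu(\omega/\eta_z)$.}

The inequality $\geq$ holds because $\Phi_{\eta_z}(1)=1$. Suppose that the supremum is finite and that $z$ attains it up to $\eps$. The quotient $z_i\partial_ih/h$ is zero or equals $\eta_{z'}/\eta_z$, where $z'$ is obtained by replacing $z_i$ with $h$. Hence $\|z_i\partial_i\|\leq e^\eps$ and $\alpha(\nu,\eta_z)\leq d\eps$. This gives the other inequality.

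\smallskip
(b) \emph{Let $\mu$ be a valuation of $M=k(x_1,\dots,x_d)$, and let $M_0=k(x_1,\dots,x_{d-1})$. There is a valuation $\mu'$ that agrees with $\mu$ on any given finite subset of $M$, and has $s(\mu')=s(\mu|_{M_0})+1$ and $\alpha(\mu',dx)\leq\alpha(\mu,dx)$.}

Write $y=x_d$ and extend $\mu$ to $\overline{M_0}(y)$. Among the finite zeros and poles of $y$ and of the given rational functions of $y$, choose $a$ with $r=|y-a|_\mu$ minimal. Let $\mu'$ be the Gauss valuation of the closed disc with center $a$ and radius $r$. Then $|y-b|_{\mu'}=\max(r,|y-b|_\mu)$ for $b\in\overline{M_0}$, so only the last inequality needs proof.

Factor $\Phi_{dx}$ along the tower from $M$ to $M^p$ that replaces first $y$, and then each other $x_i$, by its $p$-th power. Each factor is $-\partial^{p-1}$ on a field $M_1(x)$, with $M_1\subset M_0$ and $x\in\{y,y^p\}$. Here $\partial$ is a derivation of $M_1[x]$ that does not raise degrees and lowers the degree of monic polynomials. The identity $\partial^{p-1}(h^{p-1}\partial h)=-(\partial h)^p$ gives $\|\partial^{p-1}\|=\|\partial\|^{p-1}$. By \eqref{mult.eq} it suffices to show that $\|\partial\|_{\mu'}\leq\|\partial\|_\mu$.

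In the variable $x$, too, $\mu'$ is the Gauss valuation of a disc containing $\mu$. Let $Q\in M_1[x]$ be monic of least degree with a root $b$ in this disc. A polynomial $P$ of smaller degree has no root there, so $|P|_{\mu'}=|P|_\mu=|P(b)|$. Now expand any polynomial as $P=\sum P_iQ^i$ with $\deg P_i<\deg Q$. Then $|P_0|_{\mu'}=|P(b)|\leq|P|_{\mu'}$, and by induction $|P|_{\mu'}=\max|P_iQ^i|_{\mu'}$. If $h$ is $Q$ or one of the $P_i$, then $\deg\partial h<\deg Q$, so
\[
|\partial h|_{\mu'}=|\partial h|_\mu\leq\|\partial\|_\mu|h|_\mu\leq\|\partial\|_\mu|h|_{\mu'}.
\]
The Leibniz rule finishes the proof of (b).

\smallskip
(c) \emph{Let $k(X)/M$ be finite and separable, and let $\nu$ extend $\mu$. Let $t_\nu\in(0,1]$ be the norm of the trace between the completions. If $\alpha(\mu,dx)<\infty$, then $\alpha(\nu,dx)=\alpha(\mu,dx)-\log t_\nu$.}

The field $k(X)$ has an $M$-basis of $p$-th powers. So $\Phi_{dx}$ commutes with the trace and extends continuously to $k(X)\otimes_M\widehat M$. It preserves the factors of this algebra, since idempotents are $p$-th powers. On the factor given by $\nu$, \eqref{mult.eq} yields $\|\Phi_{dx}\|_\mu\,t_\nu=t_\nu^p\,\|\Phi_{dx}\|_\nu$.

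\smallskip
Now let $s(\nu)<d$. By (a) we may assume $\alpha(\nu,\omega)<\infty$. Choose a transcendence basis $x$ with $s(\nu|_{M_0})=s(\nu)$. We may assume it is separating, after replacing $x_i$ by $x_i+c^pz_i$ for a chart $z$ and a suitable $c$ of large value. Put $\mu=\nu|_M$; then $\alpha(\mu,dx)\leq\alpha(\nu,dx)<\infty$. Let $\Lambda\subset k(X)^\times$ be a finite set, closed under inverses, containing $1$, $\omega/dx$, the $u_i$ and generators of $A$.

Fix $\eps>0$. By weak approximation there is $u\neq0$ with $|\Tr u|_\mu>e^{-\eps}t_\nu|u|_\nu$, and so small at the other extensions $\nu_1$ of $\mu$ that $|u|_{\nu_1}<|\Tr u|_\mu$ and $|uh|_{\nu_1}\leq|uh|_\nu$ for $h\in\Lambda$. Apply (b) to the coefficients of the characteristic polynomials of the $uh$, so that their Newton polygons are the same for $\mu$ and $\mu'$. The trace is the sum of the local traces, so some extension $\nu'$ of $\mu'$ has $t_{\nu'}|u|_{\nu'}\geq|\Tr u|_\mu$. The Newton polygons give first $|u|_{\nu'}=|u|_\nu$, and then $|uh|_{\nu'}\leq|uh|_\nu$. Hence $\nu'=\nu$ on $\Lambda$, and $t_{\nu'}\geq e^{-\eps}t_\nu$.

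Thus $\nu'\geq0$ on $A$ and $s(\nu')=s(\nu)+1$. By induction and (a), (b), (c),
\[
0\leq\sup_z\ld_z(\nu')\leq\sup_z\ld_z(\nu)+\eps.\qedhere
\]
\end{proof}

\begin{proposition}\label{charts.prop}
There is a non-zero $g_0\in A$, divisible by $\prod u_i$, with the following property. For every $\eps>0$ there are finitely many charts with entries in $A$ such that every valuation $\nu\geq0$ on $A$ satisfies $\ld_z(\nu)\geq-\eps\,\nu(g_0)$ for one of them.
\end{proposition}

\begin{proof}
Fix a chart $z^0$ with entries in $A$. Choose $g_0$ divisible by $\prod u_i$ such that $\{g_0\neq0\}$ is smooth and both $\omega$ and $\eta_{z^0}$ generate its canonical sheaf. The chart $z^0$ serves all $\nu$ with $\nu(g_0)=0$.

The semivaluations $\nu\geq0$ on $A$ with $\nu(g_0)=1$ form a compact space. It suffices to show that it is covered by the open sets
\[
\Bigl\{\nu(dz/\omega)+\sum\theta_i\nu(u_i)<\eps+\nu(z_1\cdots z_d)\Bigr\},\qquad z\in A^d\text{ a chart}.
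\]
Valuations are covered by Lemma~\ref{ld.lem}, because every $\eta_z$ is a signed sum of such forms with entries in $A$. If $\nu$ has a non-zero kernel $\mathfrak p$, then $g_0\notin\mathfrak p$, and we take \'etale coordinates at $\mathfrak p$ with $z_1\in\mathfrak p$.
\end{proof}

\section{Valuation ideals in positive characteristic}\label{env.sect}

In this section $\operatorname{char}k=p>0$. The following result takes the place of dlt modifications.

Let $V=\Spec A$ be a normal variety of dimension $d$. Let $\nu_1,\dots,\nu_r$ be positive rational multiples of divisorial valuations with centers on $V$, and put $\fa_m=\{h\in A:\nu_i(h)\geq m\text{ for all }i\}$. Analytifications are taken over $k((\pi))$, with $|\pi|=e^{-1}$. Let $\mathbf V\subset V^\an$ be the Berkovich spectrum of the affinoid algebra $A((\pi))$, and put
\[
\varphi=\sup_m\tfrac1m\log|\fa_m|=\lim_m\tfrac1m\log|\fa_m|\colon\ \mathbf V\to[-\infty,0].
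\]

\begin{theorem}\label{usc.thm}
The function $\varphi$ is upper semicontinuous.
\end{theorem}

This is a form of the envelope property of Boucksom and Jonsson, for which see Wu \cite{Wu} in equal characteristic zero and Fang, Han and Xia \cite{FHX} over trivially valued fields. We give a direct proof. It follows the complex analytic argument of Forn\ae ss and Narasimhan \cite{FN}, which combines averaging over the sheets of a finite map with the local maximum principle.

\begin{proof}
The data descend to a countable algebraically closed field, so we may assume that $k$ is countable. We may also replace $V$ by a finite normal cover and the $\nu_i$ by all their extensions. Indeed, an element of the new $\fa_m$ has a characteristic polynomial whose $i$-th coefficient lies in the old $\fa_{im}$, so $\varphi$ is replaced by its pullback. By \cite{dJ} we may therefore assume that there is a projective birational morphism $Y\to V$ with $Y$ smooth. Let $\mathbf Y\subset Y^\an$ be the preimage of $\mathbf V$.

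\step{Step 1. An upper semicontinuous majorant.}
We use asymptotic test ideals, as in \cite{Mus}. Let $m$ and $q=p^e$ be powers of $p$. The Frobenius roots $(\fa_{qm}\OO_Y)^{[1/q]}$ increase with $q$, and we call their stable value $\tau_m$. Then $\fa_{qm}\OO_Y\subset\tau_m^{[q]}$ and $\tau_{pm}\subset\tau_m^{[p]}$. So the continuous functions $\frac1m\log|\tau_m|$ on $\mathbf Y$ decrease to a function $\psi\geq\varphi$. Let $\varphi^*(y)$ be the maximum of $\psi$ on the fibre over $y\in\mathbf V$. It is upper semicontinuous, and $\varphi\leq\varphi^*\leq0$.

For large $e$, the sheaf $\tau_m\omega_Y$ is the image of $F^e_*(\fa_{qm}\omega_Y)$ under the iterated Cartier operator. This operator preserves regular forms on every smooth model, so $\nu_i(\tau_m)\geq m-m_0$ for a constant $m_0$. If $L$ is very ample on $Y$, then $F^e_*\omega_Y\otimes L^{d+1}$ is globally generated for large $e$, by Serre vanishing and Castelnuovo--Mumford regularity. As $Y$ is birational to the affine variety $V$, we can write $\omega_Y\otimes L^{d+1}\simeq\OO_Y(-G)$ with $G$ effective. We conclude that
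\begin{equation}\label{gg.eq}
\tau_m(-G)\text{ is generated by elements of }\fa_{m-m_0}.
\end{equation}

Fix a rational $c>0$ and put $P=\{\varphi\leq-c\}$. It suffices to show that $P^+=P\cap\{\varphi^*>-c\}$ is empty. Suppose it is not. Define points $w_i\in P$ by $w_i(\sum h_a\pi^a)=\min_a(c\nu_i(h_a)+a)$. Then $w_i\notin P^+$, and
\begin{equation}\label{hull.eq}
|h(y)|\leq\max_i|h(w_i)|\qquad\text{for }h\in A((\pi)),\ y\in P.
\end{equation}

\step{Step 2. A peak point.}
Let $\Sigma$ be the Zariski closure of the image of $P^+$ in $V$, and let $\xi$ be a generic point of $\Sigma$. Choose a finite surjection $V\to\A^d$. By \'etale localization there are an affine variety $S$, \'etale over $\A^d$, and a connected component $V_1$ of $V\times_{\A^d}S$ with the following property: $\xi$ has a lift to $V_1$, with the same residue field, that is alone in its geometric fibre over $S$. This lift extends to a section of $V_1\to V$ over a neighborhood $\Sigma^\circ$ of $\xi$ in $\Sigma$. After shrinking $\Sigma^\circ$, each point of the section is alone in its geometric fibre over $S$. Let $J\in A$ vanish on $\Sigma\setminus\Sigma^\circ$ but not at $\xi$.

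For small $\eps>0$, the maximum $M_0$ of $\varphi^*+\eps\log|J|$ on the compact set $P$ exceeds $-c$. Let $Q_0\subset P^+$ be the set where it is attained. Enumerate $A[\pi]$ as $b_1,b_2,\dots$, and let $Q_i$ be the subset of $Q_{i-1}$ where $|b_i|$ is maximal, omitting those $b_i$ that vanish on $Q_{i-1}$. The intersection of the $Q_i$ is a single point $y_0$.

By \cite[Thm.~3.4.1]{Ber93}, the section over $\Sigma^\circ$ extends near $y_0$ to an analytic section $U\to V_1^\an$, where $U$ is a neighborhood of $y_0$ in $\mathbf V$. We take $U$ to contain no $w_i$ and no zero of $J$. Let $\beta\colon U\to S^\an$ be the induced map, and let $j$ be the degree of $V_1\to S$. On the part of $S^\an$ over the closed unit polydisc put
\[
\sigma=\tfrac1j\min\varphi^*+\bigl(1-\tfrac1j\bigr)\max\varphi^*,
\]
where the extrema are taken over the fibres of $V_1^\an\to S^\an$. This finite map is closed, and it is open because $S$ is normal. Hence $\sigma$ is upper semicontinuous. The norm from $V_1$ to $S$ satisfies
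\begin{equation}\label{norm.eq}
\log|\Nm h|\leq j(m-m_0)\,\sigma\qquad\text{for }h\in\fa_{m-m_0}.
\end{equation}
On $P^+\cap U$ we have $\sigma\circ\beta=\varphi^*$. At a point of $(P\setminus P^+)\cap U$ the minimum in $\sigma\circ\beta$ is at most $-c<\varphi^*(y_0)$, while the maximum is upper semicontinuous and equals $\varphi^*(y_0)$ at $y_0$. So, after shrinking $U$, there is $M_1\in(-c,M_0)$ with $\sigma\circ\beta+\eps\log|J|\leq M_1$ on $(P\setminus P^+)\cap U$.

Choose a compact neighborhood $U'\subset U$ of $y_0$, and an open neighborhood $U''$ whose closure lies in the interior of $U'$. Then $Q_l\subset U''$ for some $l$. Suppose that $u,v$ are upper semicontinuous on a compact space, and that $v$ is not identically $-\infty$ on the maximum set of $u$. As $t\to0^+$, the maximum points of $u+tv$ can accumulate only where $v$ is maximal on that set. Applying this on $Q_{l-2},\dots,Q_0,P$ in turn, we find
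\[
\chi=\eps\log|J|+\sum_{i\leq l}\eps_i\log|b_i|\leq0
\]
such that the maximum $M$ of $\varphi^*+\chi$ on $P$ exceeds $M_1$ and is attained only in $U''$. We may take $\eps$ and the $\eps_i$ positive and in $\mathbb Z[1/p]$. Fix a maximum point $y$; it lies in $P^+$.

We have $\sigma\circ\beta+\chi<M$ on the compact set $P\cap(U'\setminus U'')$. Let $\partial^{(\alpha)}$ denote the Hasse derivatives on $S$ in the coordinates of $\A^d$. By \eqref{norm.eq}, semicontinuity and the Cauchy estimates, there are $r\in|k((\pi))^\times|$, $r<1$, and $M'<M$ such that, for large $m$, all $h\in\fa_{m-m_0}$ and all $\alpha$,
\begin{equation}\label{upper.eq}
\log\bigl(r^{|\alpha|}\,|\partial^{(\alpha)}\Nm h|\circ\beta\bigr)+jm\chi\leq jmM'\qquad\text{on }P\cap(U'\setminus U'').
\end{equation}

\step{Step 3. A lower bound at the peak.}
Choose $y'\in\mathbf Y$ over $y$ with $\psi(y')=\varphi^*(y)$. Regard $y'$ and $y$ as points over a complete algebraically closed field $\Omega$. Let $\widehat\OO$ be the completed local ring of $V_\Omega$ at $y$, with maximal ideal $\mathfrak n$. It is a domain because $V$ is normal. Let $\zeta$ be an equation of $G$ at the center of $y'$, and let $N-1$ be its order at $y'$. By \eqref{gg.eq} there is $h_m\in\fa_{m-m_0}$ with $|(h_m/\zeta)(y')|\geq e^{m\varphi^*(y)}$. Modulo the $N$-th power of the maximal ideal at $y'$, it equals $(h_m/\zeta)(y')\,\zeta$. Therefore, for any fixed norm on $\widehat\OO/\mathfrak n^N$,
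\[
\|h_m\bmod\mathfrak n^N\|\gg e^{m\varphi^*(y)}.
\]
Here and below the implied constants do not depend on $m$.

Let $\Omega'$ be a completed algebraic closure of $\Omega(a_1,\dots,a_d)$ with the Gauss norm. Consider the germ at $\beta(y)$ of the line $x=at$, in centered coordinates. After a ramified cover $t=t(u)$ of this algebraic curve germ, the restriction of $\Nm h$ factors as $\prod_{i=1}^j\gamma_i(h)$. Here the $\gamma_i\colon\widehat\OO\to\Omega'[[u]]$ are convergent arcs, all centered at $y$ because $y$ is alone in its fibre. Each $\gamma_i$ is injective, because it is injective on $\Omega[[x]]$ and $\widehat\OO$ is a domain finite over that ring. By Chevalley's lemma, $\gamma_i^{-1}(u^{N'}\Omega'[[u]])\subset\mathfrak n^N$ for some $N'$. So the Gauss norm of $\gamma_i(h)$ on a small fixed disc is $\gg\|h\bmod\mathfrak n^N\|$. We take the disc so small that $|t|<r$ on it. Gauss norms are multiplicative, so for some $\alpha$, depending on $m$,
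\begin{equation}\label{lower.eq}
r^{|\alpha|}\,|\partial^{(\alpha)}\Nm h_m(\beta(y))|\gg e^{jm\varphi^*(y)}.
\end{equation}

\step{Step 4. The local maximum principle.}
Take $m$ large. Multiply $(\partial^{(\alpha)}\Nm h_m)\circ\beta$ by $(J^\eps\prod b_i^{\eps_i})^{jm}$ and by a suitable power of $\pi$. By \eqref{upper.eq} and \eqref{lower.eq} we get an analytic function $g$ on $U$ with $|g(y)|>1$, and $|g|<1$ on $P\cap(U'\setminus U'')$. The set $P$ is a decreasing intersection of Weierstrass domains. On one of them, $P'$, we still have $|g|<1$ on $P'\cap(U'\setminus U'')$.

Cover $P'$ by finitely many affinoid domains, each contained in $U'$ or disjoint from $U''$. Take the cochain that equals $g^i$ on those meeting $U''$ and $0$ on the others. Its coboundary tends to zero as $i\to\infty$. By Tate's acyclicity theorem and the open mapping theorem, it differs from a global function $g_i$ on $P'$ by a cochain tending to zero. Then $|g_i(y)|\to\infty$, while $g_i$ tends to zero at $w_1,\dots,w_r$. Since $A((\pi))$ is dense in $\OO(P')$, this contradicts \eqref{hull.eq}.
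\end{proof}

\section{Jets along a negative curve}\label{jet.sect}

The characteristic is again arbitrary. Let $C$ be as in Theorem~\ref{main.thm}, let $f\colon B\to C$ be its normalization, and put $K=k(B)$. For $v\in B$ let $\pi_v$ be a uniformizer and $K_v$ the completion. If $K'/K$ is finite, $v'$ denotes a place of $K'$ and $v$ the place below it. The valuation $\val_{v'}$ extends $\val_v$, and sums over $v'$ are weighted by $e(v'/v)/[K':K]$. Thus $\sum_{v'}\val_{v'}(a)=0$ for $a\neq0$.

\subsection{Boundary data}
Fix a very ample line bundle $H$ on $X$. Let $\cX\to X\times B$ be the $\mathbb G_m$-torsor of isomorphisms from the pullback of $H$ to the pullback of $f^*H$. It has a canonical section $B\to\cX$ over the graph of $f$. Its generic fibre over $B$ is the punctured affine cone over $X_K$, of dimension $n=d+1$.

Let $(R,\fm)$ be the local ring of $\cX$ at the generic point of the section. Its residue field is $K$, and we call its fraction field $F$. Let $\OO_v\subset R$ be the local ring of $\cX$ at the point of the section over $v$. Choose a fibre coordinate $z_n\in R^\times$ on the torsor. We add $z_n$ to every chart, and we replace $\omega$ by $\omega\wedge dz_n/z_n$. This changes no quotient $\omega/\eta_z$. A divisor over $X$ induces a divisor over $\cX$ by pullback.

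\begin{definition}
A \emph{boundary datum} assigns the following to finitely many $v\in B$.
\begin{itemize}
\item A finite non-empty set $\cN_v$ of positive rational multiples of valuations $\ord_E$, where each $E$ is a non-klt place whose center contains $f(v)$. We put
\[
\fa_{v,m}=\{h\in\OO_{X,f(v)}:\nu(h)\geq m\text{ for all }\nu\in\cN_v\},\qquad
A_v=\sum_{m\geq0}\pi_v^{-m}\fa_{v,m}\OO_v.
\]
\item An element $h_v\in A_v$, and integers $a_v\geq0$ and $q_v\geq1$.
\end{itemize}
At the other points we put $A_v=\OO_v$, $h_v=0$, $a_v=0$ and $q_v=1$. The datum is \emph{open} if, for each of the finitely many $v$, the point $f$ has a $v$-adic neighborhood in $X(\overline{K_v})$ on which $\val h\geq m$ for all $m$ and all $h\in\fa_{v,m}$.
\end{definition}

An \emph{$\ell$-jet} is a local $K$-homomorphism $\gamma=\sum\gamma_jt^j\colon R\to K'[t]/(t^{\ell+1})$, with $K'/K$ finite. It is \emph{non-constant} if $\gamma_j\neq0$ for some $j>0$.

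\begin{theorem}\label{jet.thm}
Fix an open boundary datum such that
\[
\delta:=-(K_X+\Delta)\cdot C-\sum_va_v/q_v>0.
\]
Let $T_v\subset A_v$ be finite sets, equal for almost all $v$, such that $R$ is a localization of each $K[T_v]$. For every $b>0$ there are $\ell\geq1$, a non-constant $\ell$-jet $\gamma$, and rational numbers $\rho_{v'}$, almost all zero, such that $\sum\rho_{v'}>b/\ell$ and, for $1\leq j\leq\ell$,
\begin{equation}\label{jet.eq}
\val_{v'}\gamma_j(h)\geq j\rho_{v'}\quad(h\in T_v),\qquad
\val_{v'}\gamma_j(h_v)\geq j\rho_{v'}+a_v\quad(q_v\mid j).
\end{equation}
\end{theorem}

For the rest of the section we assume that this fails for some $b$, which we fix.

\subsection{Slopes}
Let $N$ be a finite $R$-module with finite generating sets $\Gamma_v$, $v\in B$, equal for almost all $v$. Their $\OO_{B,v}$-spans in $N/\fm N$ define a vector bundle on $B$. Put
\[
\mu(N)=\inf_\lambda\Bigl(-\sum_{v'}\min_{h\in\Gamma_v}\val_{v'}\lambda(h)\Bigr),
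\]
where $\lambda$ runs over the non-zero $K$-linear maps from $N/\fm N$ to finite extensions $K'$. This is the infimum of the normalized degrees of line bundle quotients on finite covers of $B$. Tensor products of nef bundles on a curve are nef in every characteristic \cite{Bar}, so
\begin{equation}\label{tensor.eq}
\mu(N\otimes N')\geq\mu(N)+\mu(N').
\end{equation}
An \emph{admissible ideal} is a non-zero ide $\fb\subset R$ with generating sets $\Gamma_v\subset A_v$. Its powers are admissible, and $\mu(\fb^i)\geq i\mu(\fb)$.

\begin{lemma}\label{bound.lem}
There are a valuation $\nu_0$ of $F$, non-negative on $R$, and $\kappa\geq0$ such that $\mu(\fb)\leq\kappa\,\nu_0(\fb)$ for every admissible ideal $\fb$.
\end{lemma}

\begin{proof}
Choose a smooth point on the exceptional divisor of the normalized blow-up of $\cX_{\overline K}$ at the section. Taylor expansion there gives a local injection $R\to K'[[t_1,\dots,t_n]]$ with $K'/K$ finite. Let $\nu_0$ be the order of vanishing.

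These expansions converge at every place. By spreading out, those of the elements of $\OO_v$ are $v'$-integral for almost all $v'$. Since the datum is open, there are $\rho^0_{v'}\leq0$, almost all zero, such that all elements of $A_v$ are bounded by $1$ on the polydisc $\val t_i\geq-\rho^0_{v'}$. Their coefficients of degree $e$ then have valuation at least $e\rho^0_{v'}$. Some coefficient of degree $\nu_0(\fb)$ is a non-zero linear form on $\fb/\fm\fb$, so $\kappa=-\sum\rho^0_{v'}$ works.
\end{proof}

Fix $\ell\geq1$. Let $\cE_F$ be the universal $F$-algebra with a $K$-algebra homomorphism $F\to\cE_F[t]/(t^{\ell+1})$, $h\mapsto\sum d_jh\,t^j$, such that $d_0h=h$. Give $d_jh$ weight $j$. For any separating transcendence basis $z$ of $F/K$, it is the polynomial ring on the $d_jz_i$, $1\leq j\leq\ell$. Let $\cE=\bigoplus\cE_m$ be the $R$-subalgebra generated by the $d_jh$ with $h\in R$. As generators of $\cE_m$ at $v$ we take the monomials of weight $m$ in
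\begin{equation}\label{gens.eq}
d_jh\quad(h\in T_v),\qquad\pi_v^{-a_v}d_jh_v\quad(q_v\mid j),\qquad1\leq j\leq\ell.
\end{equation}

\begin{lemma}\label{nef.lem}
We have $\mu(\cE_m)\geq-2bm/\ell-O(1)$, with a constant independent of $m$.
\end{lemma}

\begin{proof}
The vector bundles $\overline\cE_m$ on $B$ form a graded algebra $\overline\cE$ of finite type. A curve in $\operatorname{Proj}_B\overline\cE$ that dominates $B$ comes from a non-constant $\ell$-jet $\gamma$. The normalized degree of $\OO(1)$ on it is $-\sum\rho_{v'}$, where the $\rho_{v'}$ are the largest numbers satisfying \eqref{jet.eq}. By our assumption this degree is at least $-b/\ell$. Since $\OO(1)$ is relatively ample, it becomes ample after adding $2b/\ell$ times a fibre. By Serre vanishing, for sufficiently large and divisible $m_1$, a twist of $\overline\cE_{m_1}$ by a line bundle of degree $2bm_1/\ell$ is globally generated. Finally, $\overline\cE$ is a finite module over the subalgebra generated by $\overline\cE_{m_1}$.
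\end{proof}

\subsection{The determinant ideal}
Let $r_m=\dim_F(\cE_F)_m$, and put
\[
s_{m,j}=\sum_{e\geq1}r_{m-ej},\qquad s=\sum_{j=1}^\ell s_{m,j},\qquad L_\ell=\sum_{j=1}^\ell\frac1j.
\]
The exponents of a variable $d_jz_i$ in all monomials of weight $m$ add up to $s_{m,j}$. So the degrees of these monomials add up to $ns$. For fixed $\ell$ and $m\to\infty$, the rank $r_m$ is asymptotic to a constant times $m^{n\ell-1}$. Hence
\begin{equation}\label{asym.eq}
s_{m,j}\sim\frac{mr_m}{n\ell j},\qquad\frac{mr_m}\ell\sim\frac{ns}{L_\ell},\qquad r_m=o(s).
\end{equation}

A change of $z$ acts on the $d_jz_i$, for each $j$, by the Jacobian matrix, up to terms of higher degree. So the wedge product of all monomials of weight $m$ transforms as $(dz)^{\otimes s}$. This identifies $\det(\cE_F)_m$ with $(\Omega^n_{F/K})^{\otimes s}$, and we write
\[
P_1\wedge\dots\wedge P_{r_m}=\Det(P_1,\dots,P_{r_m})\,\omega^{\otimes s}.
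\]
The monomials in the $d_jz_i/z_i$ have determinant $(\eta_z/\omega)^s$.

Apply Proposition~\ref{charts.prop} near the generic point of $C$, with a rational $\eps>0$ such that
\begin{equation}\label{eps.eq}
\kappa\,\nu_0(g_0)\,\eps<\delta/2n.
\end{equation}
Let $g$ be the product of all entries of the resulting charts. Let $\fb$ be an admissible ideal, and let $G\in\fb$ be non-zero and divisible in $R$ by $g^M$, where $M\geq1$. Let $\cB\subset\cE$ be the ideal generated by the $d_jh$ with $h\in\fb$ and $0\leq j\leq\ell$.

\begin{lemma}\label{monomial.lem}
There is $N_0$, independent of $m$, with the following property. Let $z$ be one of the chosen charts, and let $Q$ be a monomial of weight $m$ and degree $|Q|$ in the $d_jz_i/z_i$. Then
\[
G^{\lceil|Q|/M\rceil+\lceil m/\ell\rceil}\,Q\in\cB^{N_Q},\qquad N_Q=\max(0,\lceil|Q|/M\rceil-N_0).
\]
\end{lemma}

\begin{proof}
The element lies in $\cE$. Let $w$ be a discrete valuation of the fraction field of $\cE$, non-negative on $\cE$. Put $\beta=w(\cB)\leq w(G)$, and extend $w$ to a Gauss valuation with $w(t)=w(G)/\ell$. For $h\in R$ let $\tilde h$ be the polynomial $\sum_{j\leq\ell}d_jh\,t^j$.

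Write $G=z_i^Mh$. Then $\tilde z_i^M\tilde h-\tilde G\in t^{\ell+1}\cE[t]$, so $w(\tilde z_i^M\tilde h)\geq\beta$. Since $w(\tilde h)\leq w(h)$ and $w(\tilde z_i)\leq w(d_jz_i)+jw(t)$, we get
\[
w(d_jz_i/z_i)\geq-\frac{w(G)-\beta}M-\frac j\ell\,w(G).
\]
So our element has value at least $\lceil|Q|/M\rceil\beta$. By the valuative criterion it lies in the integral closure of $\cB^{\lceil|Q|/M\rceil}$. The Rees algebra of $\cB$ has finite normalization, so $\overline{\cB^N}\subset\cB^{N-N_0}$ for some $N_0$ and all $N\geq N_0$.
\end{proof}

The numbers $N_Q$ depend only on the exponents of $Q$. Put $u=\prod u_i^{\lceil s\theta_i\rceil}$. Let $\fb'\subset F$ be the $R$-module generated by the elements
\begin{equation}\label{det.eq}
u\cdot\Det\Bigl(P_Q\prod_{i=1}^{N_Q}d_{j_{Q,i}}h_{Q,i}\Bigr)_Q .
\end{equation}
Here $Q$ runs over the $r_m$ monomials, $h_{Q,i}\in\fb$, $0\leq j_{Q,i}\leq\ell$, and $P_Q\in\cE$ has weight $m-\sum_ij_{Q,i}$.

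Let $u_v$ be defined like $u$, using equations of the $D_i$ at $f(v)$, and put $p_v=a_v\sum_{q_v\mid j,\,1\leq j\leq\ell}s_{m,j}$. The generators of $\fb'$ at $v$ are obtained from \eqref{det.eq} by replacing $u$ with $\pi_v^{p_v}u_v$, and taking the $h_{Q,i}$ and $P_Q$ among the generators at $v$.

\begin{proposition}\label{det.prop}
The module $\fb'$ is an admissible ideal. For fixed $\ell$ and $m\to\infty$:
\begin{enumerate}
\item $\mu(\fb')\geq ns\bigl(\mu(\fb)/M+\delta/n-2b/L_\ell-o(1)\bigr)$;
\item $G^Ng_0^{\lceil\eps s\rceil+1}$ is integral over $\fb'$, for an integer $N=ns(1/M+1/L_\ell+o(1))$.
\end{enumerate}
\end{proposition}

\begin{proof}
Consider a non-zero generator at $v$. The entries of its determinant are linearly independent, so at most $r_{m-ej}$ of them are divisible by $(d_jh_v)^e$. Hence $\pi_v^{p_v}$ clears all the factors $\pi_v^{-a_v}$ coming from \eqref{gens.eq}. Expanding the elements of $A_v$, we write the generator as a sum of terms $\pi_v^{-e}u_v\Det(P')$. Each entry of $P'$ is a product of factors $d_jh$ with $h\in\fa_{v,e(h)}\OO_v$, and $e$ is the sum of the $e(h)$ over all entries.

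The map $\cX\to B$ is smooth in codimension one, and $\Det(P')\omega^{\otimes s}$ is regular at such points of $\Spec\OO_v$. Moreover $\operatorname{div}u_v\geq s(K_X+\Delta)\geq sK_X$ near $f(v)$. Since $\OO_v$ is normal, $u_v\Det(P')\in\OO_v$.

Next let $\nu=c\ord_E\in\cN_v$. Choose \'etale coordinates $z$ at the generic point of $E$, with $z_1$ a uniformizer and the others units. Writing $h$ as a power of $z_1$ times a unit, we see that $d_jh$ is a polynomial in the $d_{j'}z_i/z_i$ whose coefficients have value at least $\nu(h)$. Therefore
\[
\nu\bigl(u_v\Det(P')\bigr)\geq e+s\,\nu(\eta_z/\omega)+\nu(u_v)\geq e-sc\,a(E)\geq e.
\]
Valuation ideals commute with the pullback to $\cX$, which is locally a product over $X$. So $u_v\Det(P')\in\fa_{v,e}\OO_v$, and $\fb'$ is admissible. It is non-zero by (2).

(1) Let $\lambda\neq0$ be a linear form on $\fb'/\fm\fb'$. Choose $(j_{Q,i})$ with minimal total sum such that $\lambda$ does not vanish on all the elements \eqref{det.eq}. By the Leibniz rule and minimality, the value of $\lambda$ is then $R$-multilinear in the $h_{Q,i}$ and the $P_Q$. The residues of the units $u_v/u\in R^\times$ satisfy
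\[
\sum_v\val_v(u_v/u)=\sum_i\lceil s\theta_i\rceil\,D_i\cdot C=s\,(K_X+\Delta)\cdot C+O(1).
\]
So \eqref{tensor.eq} and Lemma~\ref{nef.lem} give
\[
\mu(\fb')\geq\mu(\fb)\sum_QN_Q-\frac{2b\,mr_m}\ell-s\,(K_X+\Delta)\cdot C-\sum_vp_v-O(r_m).
\]
Here $\sum N_Q=ns/M+O(r_m)$. By \eqref{asym.eq}, $p_v\leq s(a_v/q_v+o(1))$, and (1) follows.

(2) Put $N=\sum_Q(\lceil|Q|/M\rceil+\lceil m/\ell\rceil)$, which has the stated size by \eqref{asym.eq}. By Lemma~\ref{monomial.lem}, $\fb'$ contains $G^Nu\,(\eta_z/\omega)^s$ for each chosen chart $z$. Let $\nu$ be a discrete valuation of $F$, non-negative on $R$. Proposition~\ref{charts.prop}, applied to its restriction to $k(X)$, gives $\nu(\fb')\leq N\nu(G)+(\eps s+1)\nu(g_0)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{jet.thm}]
Call a pair $(e,\tau)$ of non-negative rational numbers \emph{attained} if there are $M\geq1$, with $Me\in\mathbb Z$, and an admissible ideal $\fb$ such that
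\[
(gg_0^e)^M\in\fb,\qquad\mu(\fb)\geq M\tau.
\]
The unit ideal shows that $(0,0)$ is attained.

Suppose that $(e,\tau)$ is attained, and apply Proposition~\ref{det.prop} with $G=(gg_0^e)^M$. The sum $L_\ell$ tends to infinity with $\ell$. So we can choose first $\ell$, and then $m$, such that
\[
\mu(\fb')>MN(\tau+\delta/2n),\qquad\eps MN\geq\lceil\eps s\rceil+1.
\]
If $h$ is integral over $\fb'$, then $h^{i+i_0}\in(\fb')^i$ for a fixed $i_0$ and all $i$. Hence a suitable high power of $\fb'$ shows that $(e+\eps,\tau+\delta/2n)$ is attained.

Thus $(i\eps,i\delta/2n)$ is attained for every $i$. Lemma~\ref{bound.lem} gives
\[
i\delta/2n\leq\kappa\,\nu_0(g)+i\eps\kappa\,\nu_0(g_0),
\]
which contradicts \eqref{eps.eq} for large $i$.
\end{proof}

\section{Proof of Theorem \ref{main.thm}}\label{proof.sect}

We encode $Z$ and $W$ in a boundary datum, and then show that the jet given by Theorem~\ref{jet.thm} is an affine line in the required position.

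\step{Step 1. The centers to be avoided, in characteristic $p$.}
Let $f(v)\in Z$. For each component of $Z$ through $f(v)$, choose a non-klt place $E_i$ with that center. On an affine neighborhood of $f(v)$ put $\fa_m=\{h:\ord_{E_i}h\geq m\text{ for all }i\}$, and let $c_0$ be a constant as in Lemma~\ref{izumi.lem} for all the $E_i$. The limit $c=\lim\val_v(f^*\fa_m)/m$ is finite because $C\not\subset Z$, and positive by that lemma.

Choose a rational $c'\in(0,c)$ and put $\cN_v=\{c'\ord_{E_i}\}$. The function $\varphi$ of Theorem~\ref{usc.thm} equals $-c$ at the point $f$, so $\varphi<-c'$ nearby. Hence the datum is open at $v$.

Take $m$ large and $\xi_v\in\fa_m$ with $\val_v f^*\xi_v$ minimal. Put $m_v=\lfloor c'm\rfloor$ and $a_v=\val_vf^*\xi_v-m_v$. Let $q_v$ be the largest power of $p$ not exceeding $c_0m$. Then
\[
a_v/q_v\leq p(c-c')/c_0+o(1).
\]
So we can arrange that $\sum a_v/q_v<-(K_X+\Delta)\cdot C$. By construction and Lemma~\ref{izumi.lem}:
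\begin{itemize}
\item[$(*)$] $\xi_v\in\fa_{v,m_v}$ and $\val_vf^*\xi_v=m_v+a_v$. Moreover $\xi_v$ vanishes to order at least $q_v$ on every arc centered at a point of $Z$ that specializes to $f(v)$.
\end{itemize}

\step{Step 2. The centers to be avoided, in characteristic zero.}
Add to $\Delta$ a small multiple of a general hypersurface section of large degree containing $Z$. The hypotheses on $C$ and $W$ are preserved, and now $Z$ lies in the non-lc locus.

We use the log canonical modification of \cite[Thm.~1.3, Rem.~3.4]{FH}, which extends from $\mathbb C$ to $k$ by the Lefschetz principle. It is a projective birational morphism $X'\to X$ that is an isomorphism over the lc locus. The crepant pullback of $\Delta$ is $B'+\Gamma$, where $(X',B')$ is log canonical and $\Gamma\geq0$ is $\mathbb R$-Cartier. The support of $\Gamma$ contains the exceptional locus and consists of the components of $B'+\Gamma$ with coefficient greater than one. In particular it contains the preimage of $Z$, and it does not contain the strict transform of $C$.

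It suffices to prove the theorem on $X'$, for $\Supp\Gamma$ and the strict transforms of $C$ and $W$. A rational approximation of $\Gamma$ gives an effective Cartier divisor with the same support. So we may assume that $Z$ is the support of an effective Cartier divisor $\sum e_iE_i$ whose components are non-klt places.

If $f(v)\in Z$, let $\xi_v$ be a local equation of this divisor and let $m_v=\val_vf^*\xi_v$. Put $\cN_v=\{(m_v/e_i)\ord_{E_i}:f(v)\in E_i\}$, $a_v=0$ and $q_v=1$. If $h\in\fa_{v,m}$, then $\xi_v^m$ divides $h^{m_v}$, by normality. Since $\val\xi_v=m_v$ near the point $f$, the datum is open at $v$. Again $(*)$ holds.

\step{Step 3. The center $W$.}
Let $y=(y_i)$ be the coordinates of the affine cone, regarded as elements of $R$. There are integers $n_v$, with $\sum n_v=H\cdot C$, such that $y_v=\pi_v^{n_v}y$ has entries in $\OO_v$, one of them a unit. Multiplying $\xi_v$ by a unit of $\OO_v$, we write it as $\Theta_v(y_v)$ for a homogeneous polynomial $\Theta_v$. Put $h_v=\pi_v^{-m_v}\Theta_v(y_v)\in A_v$. Choose homogeneous generators of the ideals of $X$ and of $W$. Let $D\geq1$ bound their degrees and those of the $\Theta_v$.

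If $W\neq X$, let $E$ be a non-klt place with center $W$. Choose $v_0$ with $f(v_0)\notin Z$ and an integer $c_1>D(H\cdot C)$. Put $\cN_{v_0}=\{c_1\ord_E\}$, $h_{v_0}=0$, $a_{v_0}=0$ and $q_{v_0}=1$. The ideal of $W$ vanishes at $f$, so its valuation is arbitrarily large near $f$. By Lemma~\ref{izumi.lem} the datum is open at $v_0$.

Let $T_v$ consist of the entries of $y_v$. At $v_0$ we add the elements $\pi_{v_0}^{-c_1}\Theta(y_{v_0})$, where $\Theta$ runs over the chosen equations of $W$. Apply Theorem~\ref{jet.thm} with $b=D(H\cdot C)$. We obtain an $\ell$-jet $\gamma$ over a field $K'$, with $\rho:=\sum\rho_{v'}>b/\ell$.

\step{Step 4. The jet is an affine line in $W$.}
We argue as in \cite{DGX,CT}. If $\gamma_j(y_i)\neq0$, the product formula and \eqref{jet.eq} give $j\rho\leq H\cdot C$, so $j<\ell/D$. Put $Y(t)=\sum_j\gamma_j(y)t^j$. For every form $\Theta$ of degree at most $D$, the polynomial $\Theta(Y(t))$ has degree less than $\ell$. It is therefore equal to $\sum_j\gamma_j(\Theta(y))t^j$. In particular $Y(t)$ satisfies the equations of $X$.

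If $\Theta$ is an equation of $W\neq X$, the constant term of $\Theta(Y(t))$ vanishes. The valuations of any other non-zero coefficient would add up to at least $j\rho+c_1-D(H\cdot C)>0$, which is impossible. So $Y(t)$ satisfies the equations of $W$.

Let $t_0\in\overline K^\times$. Since $\rho>0$, the product formula gives a place $v'$ of $K'(t_0)$ with
\begin{equation}\label{disc.eq}
\val_{v'}t_0+\rho_{v'}>0.
\end{equation}
At this place $\pi_v^{n_v}Y(t_0)$ and $\pi_v^{n_v}Y(0)$ have the same reduction, which is non-zero. Hence $Y$ has no zero, and it defines a morphism $\Psi\colon\A^1_{K'}\to W$ with $\Psi(0)=f$. Moreover $\Psi(t_0)$ specializes to $f(v)$. If $\Psi$ were constant, $Y(t)$ would be $Y(0)$ times a polynomial without zeros, and $\gamma$ would be constant. So $\Psi$ is non-constant.

\step{Step 5. The line avoids $Z$.}
We have $\Psi(0)\notin Z$. Suppose that $\Psi(t_0)\in Z$ for some $t_0\neq0$, and choose $v'$ as in \eqref{disc.eq}. Then $f(v)\in Z$. By $(*)$, the polynomial $\sum_j\gamma_j(h_v)t^j$ is divisible by
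\[
(t-t_0)^{q_v}=t^{q_v}-t_0^{q_v}.
\]
The equality holds because $q_v$ is $1$ or a power of the characteristic. It follows that the sum of the terms with $q_v\mid j$ is also divisible by $t^{q_v}-t_0^{q_v}$, so
\[
\sum_{q_v\mid j}\gamma_j(h_v)\,t_0^j=0.
\]
The term with $j=0$ has valuation exactly $a_v$, by $(*)$. All other terms have larger valuation, by \eqref{jet.eq} and \eqref{disc.eq}. This is a contradiction.

\step{Step 6. End of the proof.}
Let $B'$ be the smooth projective curve with function field $K'$. Over a dense open subset of $B'$, the map $\Psi$ spreads out to a family of non-constant morphisms $\A^1\to W\setminus Z$. Their values at $0$ cover all but finitely many points of $C$.

After enlarging $K'$, the numbers $e(v'/v)\rho_{v'}$ are integers. They define a line bundle $L$ of positive degree on $B'$. By \eqref{jet.eq}, $\Psi$ extends to a rational map from the total space of $L$ to $X$ that is regular along the zero section $S_0$. On the ruled compactification, $S_0$ is numerically equivalent to the section at infinity plus $\deg L$ fibres. Resolve the map away from $S_0$ and push this relation forward. For general $x$ it shows that $[K':K]\,[C]-(\deg L)[R_x]$ is the class of an effective cycle.\hfill$\square$

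\section{Mori hyperbolicity}\label{mh.sect}

\begin{proof}[Proof of Theorem~\ref{nef.thm} and Corollary~\ref{cone.cor}]
Let $C\subset W$ be a negative curve that meets $W^\circ$. Then $Z=W\setminus W^\circ$ is a finite union of lc centers not containing $C$. Theorem~\ref{main.thm} gives an affine line in $W^\circ$ through a general point of $C$, which proves (1). Every curve meets $W^\circ$ when $W$ is a minimal member of $\cW\cup\{X\}$ containing it, so (2) follows. If $[C]$ spans an extremal ray, then $[C]-\eps[R_x]\in\NE(X)$ forces $[R_x]$ to lie on that ray.
\end{proof}

We also obtain an answer to \cite[Question~6.6]{Sva} in every characteristic, for pairs with a log resolution. Over $\mathbb C$ it is due to Fujino \cite[Thm.~1.4]{Fuj}. For a pair that is not log canonical, the open strata are formed from all lc centers as before, and the non-lc locus is then removed from each of them.

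\begin{corollary}
Let $(X,\Delta)$ be a projective log pair with a log resolution. If no open stratum contains an affine line and $K_X+\Delta$ is nef on the non-lc locus, then $K_X+\Delta$ is nef.
\end{corollary}

\begin{proof}
There are finitely many lc centers, and the non-lc locus is a finite union of non-klt centers. It contains no negative curve. So we may add it to $Z$ in the previous proof.
\end{proof}

We finish with the two counterexamples, both over $\mathbb C$. In each, $B$ is an elliptic curve and $\Delta$ is a reduced simple normal crossing divisor on a smooth variety. The first is similar to an example of Campana recalled in \cite{MP}.

\begin{example}
Let $X$ be the blow-up of $B\times\mathbb P^1$ at two points of one fibre over $B$, and let $\Delta$ be the exceptional divisor. Take $x\notin\Delta$ on the strict transform of that fibre. This strict transform is the only rational curve through $x$, and it meets $\Delta$ twice. So no affine line in $X\setminus\Delta$ passes through $x$. Yet the pullback of a general very ample curve through $x$ is $(K_X+\Delta)$-negative. Hence finitely many points must be excluded in Theorem~\ref{main.thm}.
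\end{example}

For smooth $X$, $\Delta=0$ and nef $H$, a rational curve $R_x$ through $x\in C$ can be chosen so that
\begin{equation}\label{mm.eq}
H\cdot R_x\leq(\dim X+1)\,\frac{H\cdot C}{-(K_X+\Delta)\cdot C},
\end{equation}
by \cite{JLR}. For affine lines this fails even at general points of $C$.

\begin{example}
Let $M$ be a very ample line bundle of degree $e$ on $B$. On the total space of $M^{\oplus14}$, label the coordinates $y_{ji}$ with $1\leq j\leq6$ and $1\leq i\leq r_j=\lfloor6/j\rfloor$. Choose sections $\alpha_{ji}$ of $M^j$ with pairwise disjoint zeros, and non-zero sections $\beta_j$ of $M^{6-jr_j}$. Then
\[
Q_j=\beta_j\sum_iy_{ji}^{\,j}\prod_{i'\neq i}\alpha_{ji'}
\]
is a section of $M^6$, homogeneous of degree $j$ on the fibres.

The map $Q_1\colon M^{\oplus14}\to M^6$ is surjective. So the hypersurface $\{\sum Q_j=0\}$ is smooth along the zero section $C$, and the normal bundle of $C$ in it has degree $8e$. Let $X_0$ be the closure, in the associated $\mathbb P^{14}$-bundle, of the component containing $C$. Let $H$ be the sum of the hyperplane at infinity and the pullback of $M$. It is globally generated, and $H\cdot C=e$.

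In the total space of $M^{\oplus14}$, let $\Sigma$ be the closure of the generic fibre of $\{Q_1=\dots=Q_6=0\}$. On $\Sigma$ the rational functions $z_{ji}=y_{ji}^{\,j}/\alpha_{ji}$ satisfy $\sum_iz_{ji}=0$. They are regular, because the $\alpha_{ji}$ have disjoint zeros, and they vanish on $C$. Let $Z\subset X_0$ be the closure of the subset of $\Sigma\cap X_0$ where some $z_{ji}$ equals $1$ or $2$. It is disjoint from $C$. Take a resolution $X\to X_0$ that is an isomorphism near $C$ and on which the reduced preimage $\Delta$ of $Z$ is a simple normal crossing divisor. Then $\dim X=14$ and $(K_X+\Delta)\cdot C=-8e$. So the right side of \eqref{mm.eq} is $15/8$.

A rational curve through a general $x\in C$ lies in a fibre over $B$. If it satisfies \eqref{mm.eq}, its image is a line through the origin, whose affine part lies in $\Sigma$. Some $z_{ji}$ is a non-constant polynomial on this line, so it takes both values $1$ and $2$. The curve therefore meets $\Delta$ in at least two points, and it is not the closure of an affine line in $X\setminus\Delta$.
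\end{example}

\end{document}
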